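\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,tikz}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}
\newcommand{\DHR}{\mathsf{DHR}}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}\newcommand{\fF}{\mathfrak F}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbN}{\mathbb N}\newcommand{\bbC}{\mathbb C}
\newcommand{\LW}{\textup{(LW)}}
\newcommand{\WW}{\textup{(WW)}}
\newcommand{\WWo}{\textup{(WW$^\circ$)}}

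\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\title{An elementary proof of holography for bulk-boundary local topological order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones, Naaijkens, and Penneys [arXiv:2506.19969] showed that Levin-Wen and Walker-Wang models with a topological boundary satisfy boundary local topological order (LTO) axioms, and that the boundary excitations can be recovered as DHR bimodules of the algebra living on a cut.
Their argument passes through subfactor theory, Q-system realization, and a folding trick.

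In this article, we give a short proof which treats both models at once and uses none of these tools.
The LTO axioms come from one gluing formula for skein modules.
For the DHR bimodules, we observe that local operators can sweep the charge in a finite region onto neighboring sites, leaving the vacuum behind.
This gives algebraic Haag duality in a few lines, after which a module functor can be read off from the matrix coefficients of any DHR bimodule.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A topologically ordered lattice model can be studied through the operators that act along a cut.
The \emph{local topological order} (LTO) axioms of \cite{JNPW} guarantee that these operators form a net of $\rm C^*$-algebras, called the \emph{boundary algebra}.
For a Levin-Wen model this net is a fusion spin chain, and its \emph{DHR bimodules} form the Drinfeld center which describes the anyons of the model \cite{Jon}.

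Jones, Naaijkens, and Penneys \cite{JNP} extended this holographic picture to lattices that end on a topological boundary.
The cut then has a boundary of its own, and the bimodules that can be localized along it should describe the boundary excitations.
They confirmed this for the boundaries of Levin-Wen models \cite{LW,KK} and of Walker-Wang models \cite{WW,HBJP,GHK}.
We write UFC and UBFC for unitary fusion category and unitary braided fusion category.

\begin{thmalpha}[{\cite[Thm.~A]{JNP}}]
\label{thm:A}
Let $\cM$ be an indecomposable unitary right module category over a UFC $\cC$.
The Levin-Wen model with boundary $\cM$ satisfies the boundary LTO axioms.
Its boundary algebra $\fF$ is the fusion module spin chain of $\cM_\cC$, and $\DHR^\partial(\fF)\cong\End(\cM_\cC)$ as unitary tensor categories.
\end{thmalpha}

\begin{thmalpha}[{\cite[Thm.~D]{JNP}}]
\label{thm:B}
Let $\cB$ be a UBFC, $\cX$ a UFC, and $\cB\to Z(\cX)$ a unitary braided functor.
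The Walker-Wang model with boundary $\cX$ satisfies the boundary LTO axioms.
Its boundary algebra $\fF$ is the braided categorical net of $\cB\to Z(\cX)$, and $\DHR^\partial(\fF)$ is unitarily braided equivalent to the centralizer $Z^\cB(\cX)$ of $\cB$ in $Z(\cX)$.
\end{thmalpha}

\begin{thmalpha}[{\cite[Thm.~E]{JNP}}]
\label{thm:C}
The Walker-Wang model of $\cB$ without boundary satisfies the LTO axioms.
For its boundary algebra $\fF$, the category $\DHR(\fF)$ is unitarily braided equivalent to the M\"uger center $Z_2(\cB)$.
\end{thmalpha}

The proofs in \cite{JNP} draw on a good deal of machinery.
The axioms are obtained by adapting the tube algebra argument of \cite{JNPW} to strip, sphere, and dome algebras.
The bimodules in Theorem~\ref{thm:A} are classified using Popa's generating tunnels and Ocneanu compactness for multifactors \cite{BCE}, followed by Q-system realization \cite{CHJP}.
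Theorem~\ref{thm:B} is reduced to a multifusion version of Theorem~\ref{thm:A} by folding, which brings in relative Deligne products and the dualizability of braided fusion categories \cite{BJS}.
A second fold gives Theorem~\ref{thm:C}.

In this article, we prove the three theorems together by a direct argument.
For the axioms, we compute the compression of a rank one operator $|\xi\rangle\langle\xi'|$ to the ground space, and find that it glues a multiple of $fg^\dag$ onto the cut, where $f$ and $g$ are the morphisms drawn by $\xi$ and $\xi'$.
For the bimodules, we use that the object at a site contains both the unit and every other simple object.
A site can therefore be emptied, and a neighbor can absorb its contents.
We call this \emph{sweeping}, and it takes the place of Ocneanu compactness.
It shows that the matrix coefficients of a DHR bimodule are homomorphisms between finite dimensional endomorphism algebras, and these are visibly the values of a module functor.
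In the Walker-Wang case the functor is an object of $Z(\cX)$, and carrying one $\cB$-strand around the localization region shows that it centralizes $\cB$.

Our only inputs are standard facts about semisimple categories and their graphical calculus, and the fact that the models are commuting projector models.
Apart from the completions in the definitions, the only analysis is one norm approximation in Proposition~\ref{prop:Haag}.
The results of \cite{JNP} on cone algebras and superselection sectors, continued in \cite{FLPS}, are independent of the three theorems, and we do not treat them.

Several ingredients come from earlier work.
Lemma~\ref{lem:Skein} is known for boxes \cite{Kon,GHK,JNP}.
Our proof of it uses the sliding relation as in \cite{Kir}, and removes one plaquette at a time in the spirit of \cite{KRV}.
Gluing operators are from \cite{JNPW}, and skein theoretic treatments of Levin-Wen ground spaces also appear in \cite{QW,BK}.
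The closest precedent we know for sweeping is Wenzl's bound on a relative commutant by cutting down with a projection \cite[Thm.~1.6]{Wen}.
Studying sectors through matrix valued homomorphisms, restricted to local algebras by Haag duality, goes back to \cite{SV,NS}; see \cite{HJJY} for abstract spin chains.
The bimodules $Y^F$ and the computation of their braiding are those of \cite{Jon,JNP}.
The equivalence in Theorem~\ref{thm:A} was also obtained by Ma, Yue, and Lan \cite{MYL} in their study of boundary conditions for spin chains.

We fix definitions in \S\ref{sec:Background}, and we verify the axioms and identify the boundary algebras in \S\ref{sec:LTO}.
Sweeping and Haag duality are in \S\ref{sec:Sweeping}.
The bimodules are classified in \S\ref{sec:DHR}, which does not depend on \S\ref{sec:LTO}.

\section{Background}
\label{sec:Background}

\subsection{Categorical data}

All input categories are unitary and finitely semisimple, and we suppress associators.
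Functors preserve $\dag$, and their structure isomorphisms, as well as all half-braidings, are unitary.
An object $G$ is a \emph{generator} if it contains every simple object.
In that case, for any object $y$ there are finitely many morphisms
\begin{equation}
\label{eq:Generator}
s_i:y\to G\qquad\text{with}\qquad \sum_i s_i^\dag s_i=1_y.
\end{equation}

We work in three settings.
Each has a bulk category $\cC$, a category $\cM$, a lattice $\cL$, and a lattice $\cK$ formed by the edges that cross a cut.
Where $\bbN=\{0,1,\dots\}$ appears, the boundaries $\partial\cL$ and $\partial\cK$ are given by setting that coordinate to $0$.
\begin{itemize}[leftmargin=4.5em]
\item[\LW]
$\cC$ and $\cM$ are as in Theorem~\ref{thm:A}, $\cL=\bbZ\times\bbN$, and $\cK=\bbN$.
\item[\WW]
$\cC=\cB$ and $\cM=\cX$ are as in Theorem~\ref{thm:B}, $\cL=\bbZ^2\times\bbN$, and $\cK=\bbZ\times\bbN$.
The image of $b\in\cB$ in $Z(\cX)$ is $\Phi(b)$ with half-braiding $e_{b,x}:\Phi(b)\otimes x\to x\otimes\Phi(b)$.
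\item[\WWo]
$\cC=\cB$, $\cL=\bbZ^3$, and $\cK=\bbZ^2$.
Here we set $\cM=\cX=\cB$, let $\Phi$ be the identity, and let $e$ be the braiding $\beta$ of $\cB$.
\end{itemize}
We fix the generators $X:=\bigoplus_{c\in\Irr(\cC)}c$ and $W:=\bigoplus_{m\in\Irr(\cM)}m$.

The half-braiding of $z\in Z(\cX)$ is written $\sigma_{z,x}:z\otimes x\to x\otimes z$, and $Z(\cX)$ is braided by $\sigma_{z,w}$.
The full subcategory $Z^\cB(\cX)$ consists of those $z$ with $\sigma_{z,\Phi(b)}=e_{b,z}^{-1}$ for all $b\in\cB$.
Likewise, $Z_2(\cB)\subset Z(\cB)$ consists of those $z$ with $\sigma_{z,b}=\beta_{z,b}=\beta_{b,z}^{-1}$ for all $b$.
We multiply module endofunctors in diagrammatic order, $F\otimes F':=F'\circ F$.\footnote{With the other order, one side of the equivalence in Theorem~\ref{thm:A} is replaced by its monoidal opposite; compare \cite{MYL}.}

\subsection{The lattice models}

Edges in $\partial\cL$ are labeled by $\Irr(\cM)$, and all other edges by $\Irr(\cC)$.
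In \LW, diagrams are planar, with an $\cM$-strand along $\partial\cL$.
In \WW, they are ribbon diagrams in $\cB$, attached via $\Phi$ to planar diagrams in $\cX$ drawn on $\partial\cL$.
We write $\Tr$ for the spherical trace of a UFC or the module trace of $\cM$ \cite{Sch}, and $d_c:=\Tr(1_c)$.

A \emph{box} is a rectangle of vertices in $\cL$.
The \emph{legs} of a set $R$ of vertices are the edges with exactly one endpoint in $R$.
If $R$ thickens to a ball, its \emph{skein module} $\cS(R)$ is the space of diagrams in this ball with legs labeled by $X$ (by $W$ in $\partial\cL$), modulo local relations.
Lining up the legs as inputs and outputs makes $\cS(R)$ a hom space in $\cC$ or $\cM$, and we give it the inner product $\Tr(f^\dag g)$.
This does not depend on how the legs are lined up, since bending and braiding legs are unitary.

The Hilbert space $\cH_v$ of a vertex is $\cS(\{v\})$, with the inner product divided by $\sqrt{d_c}$ for each leg with simple label $c$.
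Put $\cH_R:=\bigotimes_{v\in R}\cH_v$ and $\fA(R):=B(\cH_R)$.
The edge term $A_\ell$ projects onto vectors whose two labels on $\ell$ match.
Matched vectors are diagrams drawn in a neighborhood of the edges, modulo local relations there.
The plaquette term $B_f$ vanishes unless the four sides of $f$ are matched, in which case it inserts the loop
\[
D_f^{-1}\sum_c d_c\cdot c,\qquad\qquad D_f:=\sum_c d_c^2,
\]
along the inner rim of $f$.
Here $c$ runs over $\Irr(\cX)$ if $f\subset\partial\cL$, and over $\Irr(\cC)$ otherwise.
These terms are commuting orthogonal projections \cite{LW,KK,Kon,WW,GHK}, and $p_R$ is the product of those contained in $R$.

Let $\ev_R:\cH_R\to\cS(R)$ send a matched vector to its diagram, multiplied by $d_c^{-1/4}$ for each leg of $R$ with label $c$, and let it vanish on unmatched vectors.
With this normalization $\ev_{\{v\}}$ is unitary, and we have the following \emph{gluing rule}:
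the evaluation of $\xi\otimes\eta$ on a disjoint union is obtained by joining the evaluations of $\xi$ and $\eta$, with a factor $\sqrt{d_c}$ for each joined edge with label $c$.

\subsection{Local topological order axioms}

Let $\Lambda\subset\Delta$ be boxes.
We write $\Lambda\ll\Delta$ if they have no common leg.
We write $\Lambda\Subset\Delta$ if they have common legs and these all point in one direction, which must be parallel to $\partial\cL$ if $\Delta$ meets $\partial\cL$.
We call this direction \emph{up}.
The common legs are then the top legs of $\Lambda$, and we call this rectangle of legs the \emph{interface}.
Let $\fB(\Lambda\Subset\Delta)$ be the set of all $xp_\Delta$ such that $x\in p_\Lambda\fA(\Lambda)p_\Lambda$ commutes with $p_{\Delta'}$ whenever $\Lambda\Subset\Delta'$ has the same interface.
The axioms are as follows.
\begin{enumerate}[label=\textup{(LTO\arabic*)},leftmargin=4.5em]
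\item\label{LTO1}
If $\Lambda\ll\Delta$, then $p_\Delta\fA(\Lambda)p_\Delta=\bbC p_\Delta$.
\item\label{LTO2}
If $\Lambda\Subset\Delta$, then $p_\Delta\fA(\Lambda)p_\Delta=\fB(\Lambda\Subset\Delta)$.
\item\label{LTO3}
$\fB(\Lambda\Subset\Delta)$ is unchanged if $\Lambda$ is enlarged without changing the interface.
\item\label{LTO4}
If $\Delta$ is enlarged to $\Delta'$ without changing the interface, then $x\mapsto xp_{\Delta'}$ is injective on $\fB(\Lambda\Subset\Delta)$.
\end{enumerate}
For boxes away from $\partial\cL$ these are the LTO axioms of \cite{JNPW}, and for boxes meeting $\partial\cL$ they are the boundary LTO axioms of \cite{JNP}, in both cases with surrounding constant $s=1$.
The \emph{boundary algebra} is the net on $\cK$ which assigns to $I$ the algebra $\fB(\Lambda\Subset\Delta)$ with interface $I$.
Its inclusions are the maps $x\mapsto xp_{\Delta'}$ for larger boxes $\Delta'$ along the cut.

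\subsection{Categorical nets}
\label{sec:Nets}

Place the object $X_v:=W$ at each $v\in\partial\cK$, and $X_v:=X$ at every other site of $\cK$.
For a rectangle $I\subset\cK$, let $X_I$ be the product of the $X_v$ over $I$, formed in $\cM$ if $I$ meets $\partial\cK$ and in $\cC$ otherwise.
Set
\[
\fF(I):=\End(X_I),\qquad\qquad \fF:=\varinjlim\fF(I),
\]
where the inclusions tensor with identities.
In \LW, we have $X_{[0,n]}=W\lhd X^{\otimes n}$, and $\fF$ is the \emph{fusion module spin chain}.

In the other two settings $\fF$ is the \emph{braided categorical net}, and we spell out the product.
The \emph{rows} of $\cK$ are the sets $\bbZ\times\{j\}$.
An order on a finite set of sites is \emph{admissible} if it lists each row from left to right.
The tensor products in two admissible orders are canonically identified: whenever two strands have to cross, the one from the higher row uses its half-braiding $e$ (the braiding $\beta$ in the bulk).
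For $I\subset J$, choose an admissible order on $J$ in which $I$ is consecutive.
Then $X_J=L\otimes X_I\otimes R$, and $a\in\fF(I)$ is included as $1_L\otimes a\otimes 1_R$, after applying $\Phi$ if necessary.
We need two facts about such orders.
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item\label{O1}
Two of them differ by reordering within $I$, $L$, or $R$, and by moving sites from rows that miss $I$ across $I$.
\item\label{O2}
Two disjoint rectangles can be made consecutive simultaneously.
Indeed, separate them by a horizontal or vertical line, and list one side first.
\end{enumerate}

\subsection{DHR bimodules}

Let $\fF(I^c)$ be the $\rm C^*$-algebra generated by the $\fF(I')$ for rectangles $I'$ disjoint from $I$.
A \emph{bimodule} $Y$ is a right Hilbert $\fF$-module with a left action of $\fF$ by adjointable operators.
A \emph{basis} is a finite family $(b_i)$ in $Y$ with $\xi=\sum_ib_i\langle b_i|\xi\rangle$ for all $\xi\in Y$.
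A vector $\xi$ is \emph{localized} in $I$ if $a\xi=\xi a$ for all $a\in\fF(I^c)$.

Call a rectangle \emph{anchored} if it meets $\partial\cK$; in \WWo, call every rectangle anchored.
A \emph{DHR bimodule} is a bimodule that has a basis localized in $I$ for every sufficiently large anchored $I$.
With bimodule maps and the relative tensor product $\boxtimes$, these form the category $\DHR^\partial(\fF)$ of \cite{JNP}, or $\DHR(\fF)$ of \cite{Jon} in \WWo.
When $\cK$ is two dimensional, the braiding is characterized by $\xi\boxtimes\eta\mapsto\eta\boxtimes\xi$, where $\xi$ and $\eta$ run over bases localized in anchored rectangles $I$ and $I'$, with $I$ far to the left of $I'$.

\section{Boundary LTO for Levin-Wen and Walker-Wang}
\label{sec:LTO}

We first identify the ground space of a box from which a notch may have been removed.

\begin{lem}
\label{lem:Skein}
Let $R$ be a box, or let $R=\Delta\setminus\Lambda$ with $\Lambda\Subset\Delta$.
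For some $\kappa_R>0$, the map $U_R:=\kappa_R\ev_R$ satisfies $U_R^*U_R=p_R$ and $U_RU_R^*=1$.
\end{lem}

\begin{proof}
For a box, choose any up direction parallel to $\partial\cL$.
In both cases $R$ is a union of vertical columns standing on a rectangular base.
We form a comb-shaped spanning tree $T$, starting with all vertical edges.
In 2D we add the base, as in the picture below.
In 3D we add one side of the base, lying in $\partial\cL$ if $R$ meets $\partial\cL$, and all edges of the base perpendicular to that side.
\[
\begin{tikzpicture}[scale=.5]
\fill[gray!25,rounded corners] (-.35,1.65) rectangle (1.35,3.35);
\node at (.5,2.5) {$\Lambda$};
\draw[dotted,thick] (0,1)--(4,1) (2,2)--(4,2) (2,3)--(4,3);
\draw[very thick] (0,0)--(4,0) (1,0)--(1,1) (2,0)--(2,3) (3,0)--(3,3) (4,0)--(4,3);
\draw[very thick,blue] (0,0)--(0,1);
\node[blue,left] at (0,.5) {$\partial\cL$};
\node[right] at (4,1.5) {$T$};
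\end{tikzpicture}
\]
List the other edges of $R$ as $\ell_1,\dots,\ell_k$, from top to bottom and then, within the base, towards the chosen side.
Let $f_j$ be the plaquette just below $\ell_j$ or, within the base, next to $\ell_j$ towards the chosen side.
Then $\ell_1,\dots,\ell_{j-1}$ are not sides of $f_j$, and the loop inserted by $B_j:=B_{f_j}$ is labeled by the same category as $\ell_j$.
Let $H_j\subset\cH_R$ be the space of matched vectors in which $\ell_1,\dots,\ell_j$ have label $1$.
We make four observations.

\emph{(a) The map $\ev_R:H_k\to\cS(R)$ is unitary.}
Erase the edges $\ell_j$, and attach the vertices one at a time along $T$, beginning with those in $\partial\cL$.
Each new vertex carries the same category as its attaching edge, so it contributes $\bigoplus_c\Hom(c\to y)$, where $c$ labels that edge and $y$ is the product of its other legs.
As $g$ runs over orthonormal bases of these summands, the morphisms $\sqrt{d_c}\,g$ are isometries with orthogonal ranges summing to $y$.
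By the gluing rule, each step is therefore unitary.
The comb is unknotted, so it only remains to rearrange the legs by a braid.

\emph{(b) On $H_0$, we have $\ev_RB_f=\ev_R$ for every plaquette $f$ of $R$.}
Indeed, the inserted loop contracts in the ball, and $D_f^{-1}\sum_cd_c^2=1$.

\emph{(c) We have $B_jH_{j-1}\subset B_jH_j$.}
A strand can be slid across a loop $\sum_cd_c\cdot c$, whatever the loop encloses \cite[\S3]{Kir}: fusing the strand with the loop gives an expression symmetric in the two arcs of the loop.
Slide the strand on $\ell_j$ in this way onto the other three sides of $f_j$.

\emph{(d) For $\xi,\eta\in H_j$, we have $\langle\xi|B_j\eta\rangle=D_{f_j}^{-1}\langle\xi|\eta\rangle$.}
Indeed, a loop $c\neq1$ changes the label of $\ell_j$.

Let $P$ be the product of $B_1,\dots,B_k$ and the projection onto $H_0$.
By (c), the range of $P$ is $PH_k$.
Since $B_{j+1}\cdots B_k$ preserves $H_j$, applying (d) for $j=1,\dots,k$ in turn gives
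\[
\|P\xi\|^2=\langle\xi|B_1\cdots B_k\xi\rangle=\kappa_R^2\|\xi\|^2
\qquad\text{for }\xi\in H_k,\qquad \kappa_R^2:=\prod_jD_{f_j}^{-1}.
\]
By (b), $\ev_R=\ev_RP$.
Together with (a), this shows that $U_R$ maps the range of $P$ unitarily onto $\cS(R)$ and vanishes on its complement.
So $U_RU_R^*=1$ and $U_R^*U_R=P$.
Finally, (b) now gives $PB_f=P$ for every $f$, so $P=p_R$.
\end{proof}

For a morphism $f$, write $f_*$ for the map of skein modules that glues $f$ onto a given disk-shaped set of legs.
After lining up the legs, $f_*$ is postcomposition with $f$ tensored with identities.
Hence $(fg)_*=f_*g_*$, and the adjoint of $f_*$ is $(f^\dag)_*$.

\begin{construction}
\label{con:Gamma}
Take the up direction to be the one crossing the cut.
(Other directions are treated identically, reading diagrams backwards if the legs are incoming.)
Let $K$ be the rectangle of top legs of a box $\Delta$.
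For $\varphi\in\fF(K)$, define the \emph{gluing operator}
\[
\Gamma_\Delta(\varphi):=U_\Delta^*\,\varphi_*\,U_\Delta.
\]
The subspace of $\cS(\Delta)$ where all side legs have label $1$ is $\End(X_K)=\fF(K)$, and $\varphi_*$ acts there by left multiplication.
So $\Gamma_\Delta$ is an injective $*$-homomorphism.

Suppose the top legs of a box $\Lambda\subset\Delta$ form a rectangle $I\subset K$, and let $\varphi\in\fF(I)$.
We have $\ev_\Lambda\Gamma_\Lambda(\varphi)=\varphi_*\ev_\Lambda$.
Since $\ev_\Delta$ applies $\ev_\Lambda$ and then attaches the rest of the diagram to legs outside $I$, it follows that $U_\Delta\Gamma_\Lambda(\varphi)=\varphi_*U_\Delta$.
Using this for both $\varphi$ and $\varphi^\dag$ gives
\begin{equation}
\label{eq:Gamma}
p_\Delta\Gamma_\Lambda(\varphi)=\Gamma_\Delta(\varphi)=\Gamma_\Lambda(\varphi)p_\Delta.
\end{equation}
\end{construction}

\begin{thm}
\label{thm:LTO}
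In all three settings, \ref{LTO1}--\ref{LTO4} hold, and the gluing operators identify the boundary algebra with the net $\fF$.
\end{thm}

\begin{proof}
Let $\Lambda\Subset\Delta$ have interface $I$, and put $R:=\Delta\setminus\Lambda$.
View $\cS(\Lambda)$ as the space of morphisms from the legs of $\Lambda$ that end in $R$ to the legs in $I$.
Let $\omega$ multiply by $\prod\sqrt{d_c}$ over the former legs.
For $\xi,\xi'\in\cH_\Lambda$, set $f:=\ev_\Lambda(\xi)\circ\omega$ and $g:=\ev_\Lambda(\xi')\circ\omega$.
The gluing rule says that $\ev_\Delta(\xi\otimes\eta)=f_*\ev_R(\eta)$ for $\eta\in\cH_R$, and likewise for $\xi'$ and $g$.
By Lemma~\ref{lem:Skein} for $R$,
\[
\ev_\Delta\big(|\xi\rangle\langle\xi'|\otimes1\big)\ev_\Delta^*
=f_*\ev_R\ev_R^*\,(g^\dag)_*
=\kappa_R^{-2}\,(fg^\dag)_*,
\qquad\qquad fg^\dag\in\fF(I).
\]
Rank one operators span $\fA(\Lambda)$, so this proves the last inclusion in
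\[
\Gamma_\Delta(\fF(I))\ \subset\ \fB(\Lambda\Subset\Delta)\ \subset\ p_\Delta\fA(\Lambda)p_\Delta\ \subset\ \Gamma_\Delta(\fF(I)).
\]
The first inclusion is \eqref{eq:Gamma}, and the second holds by definition.
So all three algebras agree, which gives \ref{LTO2} and \ref{LTO3}.
Equation \eqref{eq:Gamma} and the injectivity of the gluing operators give \ref{LTO4} and the identification of nets.

For \ref{LTO1}, let $\Lambda\ll\Delta$ and $x\in\fA(\Lambda)$.
Enlarging $\Lambda$, we may assume it meets $\partial\cL$ if $\Delta$ does.
Prolonging $\Lambda$ to the top of $\Delta$ shows that $U_\Delta xU_\Delta^*=\varphi_*$ for some $\varphi\in\fF(I)$, where $I\subset K$ is the resulting interface.
Prolonging $\Lambda$ to the bottom shows that the same operator glues a morphism $\psi$ onto the bottom legs.
On the subspace $\fF(K)\subset\cS(\Delta)$, this says that $\varphi h=h\psi$ for all $h\in\fF(K)$.
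Thus $\varphi=\psi$ is central in $\fF(K)$.

Take a nonzero spectral projection of $\varphi$, with range $y\subset X_I$.
Its range in $X_K$ is $y$ tensored with the objects on $K\setminus I$, and this is a generator.
Indeed, $I$ has a neighboring site on each side not bounded by $\partial\cK$, and $\cM$ is indecomposable over $\cC$ in \LW, while a nonzero object of a UFC times a generator is a generator.
A central projection whose range is a generator equals $1$.
So $\varphi$ is a scalar.
\end{proof}

\section{Sweeping and algebraic Haag duality}
\label{sec:Sweeping}

From now on, we only use that $X$ and $W$ are generators.
Every site $v$, except the site $0$ in \LW, has a \emph{vacuum} isometry $\iota:1\to X_v$.
For a finite set $S$ of such sites, let $q_S\in\fF$ be the product over $S$ of the commuting projections $\iota\iota^\dag$.
Strands labeled $1$ can be erased, so for anchored rectangles $I\subset J$,
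\begin{equation}
\label{eq:Erase}
q_{J\setminus I}\,\fF(J)\,q_{J\setminus I}=\fF(I)\,q_{J\setminus I}.
\end{equation}

\begin{lem}[Sweeping]
\label{lem:Sweep}
Let $S$ be as above, and choose a neighboring site $v^+$ for each $v\in S$.
Suppose that iterating $v\mapsto v^+$ always leads out of $S$, and that $v^+\in\partial\cK$ whenever $v\in\partial\cK$.
Then the algebra generated by the $\fF(\{v,v^+\})$ contains finitely many elements $k_i$ with
\[
\sum_ik_i^*k_i=1\qquad\text{and}\qquad q_Sk_i=k_i.
\]
\end{lem}

\begin{proof}
The object $X_{v^+}$ generates the category that contains $X_{\{v,v^+\}}$.
Choose $s_i:X_{\{v,v^+\}}\to X_{v^+}$ as in \eqref{eq:Generator}, and let $k_i^v\in\fF(\{v,v^+\})$ be $s_i$ followed by inserting $\iota$ at $v$.
Then $\sum_i(k_i^v)^*k_i^v=1$ and $q_{\{v\}}k_i^v=k_i^v$.
List $S$ as $v_1,\dots,v_n$ so that $v$ precedes $v^+$ whenever both lie in $S$, and take all products $k_{i_n}^{v_n}\cdots k_{i_1}^{v_1}$.
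The first identity follows by summing over $i_n,\dots,i_1$ in turn.
The second holds because no later factor acts on a site that has been emptied.
\end{proof}

\begin{prop}[Haag duality]
\label{prop:Haag}
If $I$ is anchored and $a\in\fF$ commutes with $\fF(I^c)$, then $a\in\fF(I)$.
\end{prop}

\begin{proof}
Let $J\supset I$ be a rectangle, and sweep $J\setminus I$ outwards.
That is, sites to the left or right of $I$ step horizontally away from $I$, and the others step vertically away.
Lemma~\ref{lem:Sweep} gives $k_i\in\fF(I^c)$, and $E(x):=\sum_ik_i^*xk_i$ is a unital completely positive map, hence a contraction, with $E(a)=a$.
Put $q:=q_{J\setminus I}$.
For $x\in\fF(J)$, write $qxq=yq$ with $y\in\fF(I)$ using \eqref{eq:Erase}.
Then
\[
E(x)=\sum_ik_i^*\,qxq\,k_i=\sum_ik_i^*\,y\,k_i=y.
\]
So $E$ maps $\fF(J)$ into $\fF(I)$, and $\dist(a,\fF(I))\leq\dist(a,\fF(J))$.
The right side tends to $0$ as $J$ grows.
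\end{proof}

Suppose $\xi,\eta$ are vectors in a bimodule, localized in an anchored rectangle $I$, and let $a\in\fF(J)$ with $J\supset I$.
For $x\in\fF(J^c)$, we have $x\langle\xi|a\eta\rangle=\langle x^*\xi|a\eta\rangle=\langle\xi|a\eta\rangle x$.
Hence
\begin{equation}
\label{eq:LocalCoefficients}
\langle\xi|a\eta\rangle\in\fF(J).
\end{equation}

\begin{rem}
In \WWo, the net of \cite{JNP} is defined on all disk-like regions.
Sweep such a region onto one of its sites and write $a=\sum_{i,j}k_i^*(k_iak_j^*)k_j$.
This shows that its algebra is generated by those of its neighboring pairs of sites.
So allowing these regions does not change $\fF(I^c)$.
\end{rem}

\section{The boundary DHR theory}
\label{sec:DHR}

\subsection{Module functors from homomorphisms}

Let $\cM$ be a right module category over a UFC $\cD$, and let $V\in\cM$ and $G\in\cD$ be generators.
Write $G^n:=G^{\otimes n}$.
A module functor $F\in\End(\cM_\cD)$ comes with unitaries $\gamma:Fm\lhd d\to F(m\lhd d)$, and so defines $*$-homomorphisms
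\[
\rho_n^F:\End(V\lhd G^n)\to\End(FV\lhd G^n),\qquad\qquad a\mapsto\gamma^{-1}F(a)\gamma.
\]

\begin{prop}
\label{prop:Reconstruct}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item
Let $V'\in\cM$, and let $\rho_n:\End(V\lhd G^n)\to\End(V'\lhd G^n)$ be $*$-homomorphisms with
\[
\rho_n(1_V\lhd g)=1_{V'}\lhd g\quad\text{for }g\in\End(G^n),
\qquad\qquad
\rho_{n+1}(a\lhd1_G)=\rho_n(a)\lhd1_G.
\]
Then there are $F\in\End(\cM_\cD)$ and a unitary $V'\cong FV$ under which $\rho_n=\rho_n^F$ for all $n$.
\item
If $t:FV\to F'V$ is such that $t\lhd1$ intertwines $\rho_n^F$ and $\rho_n^{F'}$ for all $n$, then $t=\theta_V$ for a unique module natural transformation $\theta:F\Rightarrow F'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cM_0$ and $\cD_0$ be the full subcategories on the objects $V\lhd G^k$ and $G^k$, regarded as indexed by $k\geq0$.
Their completions under direct sums and subobjects are $\cM$ and $\cD$.
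Functors and natural transformations extend to these completions, the latter uniquely, so it suffices to work with $\cM_0$ and $\cD_0$.
We abbreviate $1\lhd u$ to $u$, and we fix an isometry $\iota:1\to G$.

(1) Set $F(V\lhd G^k):=V'\lhd G^k$.
For $f:V\lhd G^k\to V\lhd G^l$, take $n\geq k,l$ and isometries $u:G^k\to G^n$ and $v:G^l\to G^n$, and define
\[
F(f):=v^\dag\,\rho_n(vfu^\dag)\,u.
\]
For other isometries $u',v'$ we have $v'fu'^\dag=(v'v^\dag)(vfu^\dag)(uu'^\dag)$, and the outer factors pass through $\rho_n$.
So $F(f)$ does not depend on $u$ and $v$.
Replacing them by $u\otimes\iota$ and $v\otimes\iota$ replaces $\rho_n(vfu^\dag)$ by $\rho_n(vfu^\dag)\lhd\iota\iota^\dag$, so $F(f)$ does not depend on $n$ either.
If $f'$ is composable with $f$ and $w$ is an isometry for its target, then
\[
F(f')F(f)=w^\dag\rho_n(wf'v^\dag)\,vv^\dag\,\rho_n(vfu^\dag)u=w^\dag\rho_n(wf'fu^\dag)u=F(f'f).
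\]
Clearly $F(f^\dag)=F(f)^\dag$, $F(1_V\lhd g)=1_{V'}\lhd g$ for $g$ in $\cD_0$, and $F=\rho_n$ on $\End(V\lhd G^n)$.
Using $u\otimes1_G$ and $v\otimes1_G$ gives $F(f\lhd1_G)=F(f)\lhd1_G$.
Thus $F$ is a module functor with $\gamma=1$ on $\cM_0$.

(2) We must set $\theta_{V\lhd G^n}:=\gamma'(t\lhd1)\gamma^{-1}$, and this is compatible with the module structures.
It is natural for endomorphisms by hypothesis, and for morphisms $1\lhd u$ by naturality of $\gamma$ and $\gamma'$.
Every morphism of $\cM_0$ is a composite $v^\dag(vfu^\dag)u$ of these.
\end{proof}

\subsection{The standard bimodules}

\begin{nota}
In \LW, put $\cD:=\cC$, $G:=X$, and $\cE:=\End(\cM_\cC)$.
In \WW{} and \WWo, let $\cD:=\cX^{\rm mp}\boxtimes\cX$, where $\cX^{\rm mp}$ is the monoidal opposite.
It acts on $\cM=\cX$ by $m\lhd(x\boxtimes y):=x\otimes m\otimes y$, and we put $G:=W\boxtimes W$.
There is a unitary tensor equivalence $Z(\cX)\cong\End(\cM_\cD)$ that sends $z$ to $-\otimes z$ with $\gamma=1\otimes\sigma_{z,y}$ \cite[Prop.~7.13.8]{EGNO}; its inverse evaluates a functor at $1$.
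We let $\cE\subset\End(\cM_\cD)$ be the full subcategory $Z^\cB(\cX)$ in \WW, and $Z_2(\cB)$ in \WWo.

In every setting, for anchored $I\subset J$ we can now write $X_J=X_I\lhd d$ with $d\in\cD$.
When $\cK$ is two dimensional, $d=L\boxtimes R$ as in \S\ref{sec:Nets}.
\end{nota}

\begin{construction}
\label{con:Y}
For $F\in\cE$ and anchored $I$, let $Y^F(I):=\Hom(X_I\to FX_I)$.
This is a bimodule over $\fF(I)$ with
\[
a\,\xi\,a':=F(a)\circ\xi\circ a',\qquad\qquad\langle\xi|\eta\rangle:=\xi^\dag\circ\eta.
\]
We include $Y^F(I)$ in $Y^F(J)$ by $\xi\mapsto\gamma\circ(\xi\lhd1_d)$, which respects the actions and inner products.
When $F=-\otimes z$, this does not depend on the order chosen on $J$.
By \ref{O1} and naturality, we need only move one strand $X$ across $I$.
If it comes from a higher row, then
\[
(1\otimes\sigma_{z,\Phi(X)})(\xi\otimes1)\,e_{X,X_I}
=\big(1\otimes\sigma_{z,\Phi(X)}e_{X,z}\big)(e_{X,X_I}\otimes1_z)(1\otimes\xi),
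\]
and $\sigma_{z,\Phi(X)}e_{X,z}=1$ because $z\in\cE$.
Lower rows occur only in \WWo, where we use $\sigma_{z,X}\beta_{z,X}^{-1}=1$ instead.
Let $Y^F$ be the completed inductive limit.

Since $X_I$ is a generator, \eqref{eq:Generator} provides $b_i\in Y^F(I)$ with $\sum_ib_ib_i^\dag=1$, and any such family is a basis of $Y^F$.
By \ref{O2}, an operator on a rectangle disjoint from $I$ has the form $1\lhd g$, so naturality of $\gamma$ shows that all of $Y^F(I)$ is localized in $I$.
Hence $Y^F$ is a DHR bimodule.
Conversely, every $\xi\in Y^F$ localized in $I$ lies in $Y^F(I)$, by \eqref{eq:LocalCoefficients} and $\xi=\sum_ib_i\langle b_i|\xi\rangle$.

A morphism $\theta:F\Rightarrow F'$ gives a bimodule map $Y^\theta$ by postcomposition with $\theta_{X_I}$.
The formula
\begin{equation}
\label{eq:Tensorator}
Y^F\boxtimes Y^{F'}\to Y^{F\otimes F'},\qquad\qquad\xi\boxtimes\eta\mapsto F'(\xi)\circ\eta
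\end{equation}
is compatible with the inclusions, the actions, and the inner products.
It carries a product of bases to a basis, so it is unitary, and it is visibly natural and associative.
Thus $F\mapsto Y^F$ is a unitary tensor functor.
\end{construction}

\subsection{Classification}

\begin{thm}
\label{thm:DHR}
The functor $F\mapsto Y^F$ is an equivalence from $\cE$ to the category of DHR bimodules.
It is braided in \WW{} and \WWo.
\end{thm}

\begin{proof}
Given an anchored rectangle $I$, we use the following notation.
In \WWo, first translate so that $I$ meets row $0$.
Put $V:=X_I$, and let $J_n$ be the rectangle of sites within $\ell^\infty$-distance $n$ of $I$.
Let $S_n$ be the set of sites of $J_n\setminus I$ outside row $0$, with $S_n:=\emptyset$ in \LW, and put $q_n:=q_{S_n}\in\fF(I^c)$.
Erasing the vacuum strands identifies
\[
\fF_n:=q_n\fF(J_n)q_n=\End(V\lhd G^n).
\]
For $a\in\fF_n$, the element $a\lhd1_G\in\fF_{n+1}$ is $aq_{n+1}$.
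The elements $1_V\lhd g$ lie in $\fF(I^c)$.

\smallskip\noindent\emph{Step 1: the functor is fully faithful.}
Let $T:Y^F\to Y^{F'}$ be a bimodule map, and let $(b_i)$ be a basis in $Y^F(I)$.
Each $Tb_i$ is localized in $I$, so it lies in $Y^{F'}(I)$.
Put $t:=\sum_i(Tb_i)\circ b_i^\dag:FV\to F'V$.
By right linearity, $T$ acts on $Y^F(J_n)$ as postcomposition with $\gamma'(t\lhd1)\gamma^{-1}$.
By left linearity, this morphism intertwines $F(a)$ and $F'(a)$ for all $a\in\fF(J_n)$, in particular for $a\in\fF_n$.
Proposition~\ref{prop:Reconstruct}(2) gives a unique $\theta$ with $\theta_V=t$, that is, with $Y^\theta=T$.

\smallskip\noindent\emph{Step 2: a DHR bimodule gives a module functor.}
Let $Y$ have a basis $b_1,\dots,b_N$ localized in an anchored rectangle $I$.
Its matrix coefficients form a $*$-homomorphism
\[
\rho:\fF\to M_N(\fF),\qquad\qquad\rho(a)_{ij}:=\langle b_i|ab_j\rangle,
\]
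which determines $Y\cong\rho(1)\fF^N$.
For $a\in\fF(I^c)$ we have $\rho(a)=\rho(1)a=a\rho(1)$, where $a$ acts diagonally.
By \eqref{eq:LocalCoefficients}, $\rho$ maps $\fF(J_n)$ into $M_N(\fF(J_n))$, and hence $\fF_n$ into $M_N(\fF_n)$.
In particular $\rho(1)$ is a projection in $\End(V^{\oplus N})$.
Choose an isometry $w:V'\to V^{\oplus N}$ with $ww^\dag=\rho(1)$, and define $*$-homomorphisms
\[
\rho_n:\fF_n\to\End(V'\lhd G^n),\qquad\qquad\rho_n(a):=(w^\dag\lhd1)\,\rho(a)\,(w\lhd1).
\]
From $\rho(aq_{n+1})=\rho(a)q_{n+1}$ we get $\rho_{n+1}(a\lhd1_G)=\rho_n(a)\lhd1_G$.
Moreover, if $h_m\in\End(m\lhd G^n)$ is natural in $m\in\cM$, then naturality with respect to $w$ gives
\begin{equation}
\label{eq:Outside}
h_V\in\fF(I^c)\qquad\Longrightarrow\qquad\rho_n(h_V)=h_{V'}.
\end{equation}
This applies to $h_m=1_m\lhd g$.
By Proposition~\ref{prop:Reconstruct}(1), we may thus assume $V'=FV$ and $\rho_n=\rho_n^F$ for some $F\in\End(\cM_\cD)$.

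\smallskip\noindent\emph{Step 3: this functor lies in $\cE$.}
In \LW{} there is nothing to prove.
Otherwise we may take $F=-\otimes z$ with $z\in Z(\cX)$.
For arbitrary $u':W\to\Phi(X)$ and $u:\Phi(X)\to W$, consider the natural family
\[
h_m:=(\iota\otimes1_m\otimes u)\circ e_{X,m}\circ(u'\otimes1_m\otimes\iota^\dag)\ \in\ \End(W\otimes m\otimes W).
\]
The operator $h_V\in\fF_1$ carries a strand around $I$ inside $J_1$:
\[
\begin{tikzpicture}[scale=.5]
\fill[gray!25,rounded corners] (.65,-.35) rectangle (3.35,1.35);
\foreach \x in {0,...,4}{\fill (\x,0) circle (2.5pt);
\foreach \y in {1,2}{\fill[red] (\x,\y) circle (2.5pt);}}
\node at (1.5,.5) {$I$};
\draw[thick,red,->,rounded corners] (-.35,0)--(-.35,2.35)--(4.35,2.35)--(4.35,0);
\node[left] at (-.35,.3) {$u'$};
\node[right] at (4.35,.3) {$u$};
\end{tikzpicture}
\]
Explicitly, $h_V=q_1a_3a_2a_1q_1$ for three operators supported on the left column, top row, and right column of $J_1$.
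Here $a_1$ is $u'$, viewed as a map from the row $0$ site of the left column to its top site;
$a_2$ is $1_X$, viewed as a map from the left end of the top row to its right end;
and $a_3$ is $u$, viewed as a map from the top site of the right column to its row $0$ site.
Each is completed by $\iota^\dag$ on the unused inputs and $\iota$ on the unused outputs of its column or row.
These three rectangles miss $I$, so $h_V\in\fF(I^c)$, and \eqref{eq:Outside} gives $h_{V\otimes z}=\rho_1^F(h_V)$.
The two sides are
\[
(\iota\otimes1_{V\otimes z}\otimes u)\,(1_V\otimes\tau)\,(e_{X,V}\otimes1_z)\,(u'\otimes1_{V\otimes z}\otimes\iota^\dag)
\]
with $\tau=e_{X,z}$ and $\tau=\sigma_{z,\Phi(X)}^{-1}$ respectively.
As $u,u'$ are arbitrary and $W$ is a generator, $e_{X,z}=\sigma_{z,\Phi(X)}^{-1}$.
As $X$ generates $\cB$, we conclude that $z\in Z^\cB(\cX)$.
In \WWo, we can also pass along the bottom row of $J_1$, which replaces $e_{X,m}=\beta_{X,m}$ by $\beta_{m,X}^{-1}$.
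Then $\beta_{X,z}=\sigma_{z,X}^{-1}=\beta_{z,X}^{-1}$, so $z\in Z_2(\cB)$.

\smallskip\noindent\emph{Step 4: $Y\cong Y^F$.}
The components $V\to FV$ of $w^\dag$ form a basis of $Y^F$ localized in $I$.
Let $\rho'$ be its homomorphism of matrix coefficients.
It suffices to show that $\rho'=\rho$.
They agree on each $\fF_n$ because $\rho_n=\rho_n^F$, and on $\fF(I^c)$ because $\rho'(1)=ww^\dag=\rho(1)$.
In \LW{} we are done, as $\fF_n=\fF(J_n)$.
Otherwise, sweep $S_n$ onto row $0$: sites in the columns of $I$ step left, and the others step towards row $0$.
Lemma~\ref{lem:Sweep} gives $k_i\in\fF(J_n)\cap\fF(I^c)$, and every $a\in\fF(J_n)$ can be written as
\[
a=\sum_{i,j}k_i^*\,(k_iak_j^*)\,k_j,\qquad\qquad k_iak_j^*\in\fF_n.
\]
So $\rho=\rho'$ on every $\fF(J_n)$, and hence on $\fF$.

\smallskip\noindent\emph{Step 5: the functor is braided.}
Write $Y^z$ for $Y^{-\otimes z}$.
Let $\xi\in Y^z(I)$ and $\eta\in Y^{z'}(I')$, with $I$ to the left of $I'$.
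By \ref{O2}, a rectangle $J$ containing both can be ordered so that both are consecutive and $X_J=P\otimes Q$, where $P$ ends with $X_I$ and $Q$ contains $X_{I'}$.
Extend $\xi$ and $\eta$ to $\xi':P\to P\otimes z$ and $\eta':Q\to Q\otimes z'$ as in Construction~\ref{con:Y}.
By naturality of $\sigma_{z,-}$, the maps \eqref{eq:Tensorator} send
\[
\xi\boxtimes\eta\mapsto(1_P\otimes\sigma_{z,Q}\otimes1_{z'})(\xi'\otimes\eta'),
\qquad\qquad
\eta\boxtimes\xi\mapsto(1_P\otimes\sigma_{z,Q\otimes z'})(\xi'\otimes\eta').
\]
The second is the first followed by $\sigma_{z,z'}$.
All vectors localized in $I$ and $I'$ are of this form, so the image of $\sigma_{z,z'}$ is the DHR braiding.
\end{proof}

Theorems~\ref{thm:A}, \ref{thm:B}, and \ref{thm:C} are Theorems~\ref{thm:LTO} and \ref{thm:DHR} in the settings \LW, \WW, and \WWo{} respectively.

\begin{rem}
Steps 2--4 use a basis localized in just one anchored rectangle, so such a bimodule can automatically be localized in all of them; compare \cite{NS} for Hopf spin chains.
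Also, when $\cB$ is trivial, \WW{} reduces to the fusion spin chain of $(\cX,W)$.
If only some tensor power of $W$ is a generator, we can group the sites into blocks, which does not change the DHR bimodules.
Theorem~\ref{thm:DHR} therefore also gives a proof without subfactors of the braided equivalence $\DHR(\fF)\cong Z(\cX)$ from \cite[Thm.~C]{Jon}.
\end{rem}

\end{document}
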